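# Flatness of lattice-free pyramids and simplices without the Hilbert basis conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henk, Kuhlmann and Weismantel proved that a lattice-free Δ-modular pyramid has facet width at most Δ − 2, assuming a conjecture on Hilbert bases. The strong form of that conjecture has since been refuted, and the weak form is open. We prove the sharp bound Δ − 2 unconditionally, by showing that the Hilbert basis elements of height at most one always generate the lattice as a group. We also improve their bound ⌊δ/2⌋ on the lattice width of lattice-free simplices, where δ is the smallest maximal minor, to $O(\log^{3/2}\delta\,\log\log\delta)$. In contrast, lattice-free pyramids can have lattice width $\sqrt{\Delta+1}-1$.

## 1. Introduction

### Notation

All constraint matrices and right-hand sides are integral. For $A\in\mathbb Z^{m\times n}$ of rank $n$, let $\Delta(A)$ be the largest absolute value of an $n\times n$ minor. A polyhedron $P$ is *lattice-free* if $P\cap\mathbb Z^n=\emptyset$. Its width in direction $c$ and its *lattice width* are
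$$w^c(P)=\sup_{x,y\in P}c^T(x-y),\qquad w(P)=\min_{c\in\mathbb Z^n\setminus\{0\}}w^c(P).$$

Let $C(A)=\{x:Ax\ge0\}$. Any $n-1$ linearly independent rows $f_2,\dots,f_n$ of $A$ define two *cofactor vectors* $\pm r\in\mathbb Z^n$ by
$$c^Tr=\det(c,f_2,\dots,f_n)\quad\text{for all }c.\tag{1}$$
Every extreme ray of $C(A)$ contains a cofactor vector, and the longest one is its *normalized generator*. Let $R(A)$ be the set of normalized generators, and put
$$Q(A)=\operatorname{conv}(\{0\}\cup R(A)).$$
The *Hilbert basis* of $C(A)$ consists of the nonzero irreducible elements of the monoid $C(A)\cap\mathbb Z^n$. Its *height* $\mathcal H(A)$ is the least $t$ such that $tQ(A)$ contains it.

Put
$$\Lambda=\{x:Ax\in\mathbb Z^m\},\qquad G=\Lambda/\mathbb Z^n,\qquad g=|G|.$$
Then $g$ is the gcd of the $n\times n$ minors of $A$ [HKW]. Let $\operatorname{diam}G$ be the least $k$ such that, for every generating set, each element of $G$ is a sum of at most $k$ generators. We have $\operatorname{diam}G\le g-1$, because the sets of such sums grow strictly with $k$ until they fill $G$. In fact $\operatorname{diam}G=\sum_i(s_i-1)$, where the $s_i$ are the invariant factors of $G$ [KL].

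A *pyramid* is a full-dimensional polytope
$$P=\{x:Ax\le b,\ a^Tx\le\beta\},\tag{2}$$
where $A$ has rank $n$ and $Av=b$ for some point $v$, the apex. We write $\Delta=\Delta\binom{A}{a^T}$. Full-dimensionality is implicit in [HKW], and a lower-dimensional rational polytope has lattice width 0.

### Previous results

The main theorem of Henk, Kuhlmann and Weismantel [HKW] states that a lattice-free pyramid satisfies
$$w^a(P)\le\frac{\Delta}{g}\,\mathcal H(AB)\operatorname{diam}G-1,\tag{3}$$
where $B$ is a basis matrix of $\Lambda$. Their strong Hilbert basis conjecture, $\mathcal H\le1$, would give $w^a(P)\le\Delta-2$, and so would a weaker conjecture of theirs. Kuhlmann and Xu [KX] recently refuted the strong conjecture and report that the weak one remains open.

The unconditional results are as follows.

- For general pyramids, the bounds grow with the dimension. Celaya, Kuhlmann, Paat and Weismantel [CKPW] proved that a full-dimensional lattice-free polyhedron has width less than $\frac{4n+2}{9}\Delta-1$ in some facet direction, for $n\ge2$. Letwin, Reis and Rothvoss [LRR] proved $w=O(n\sqrt{\log n})$ for lattice-free convex bodies.
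- The bound $\Delta-2$ for pyramids was known when $m\le n+1$, when $\Delta(A)$ is prime, and when all maximal minors of $A$ lie in a set $\{0,\pm k,\pm2k\}$ [HKW]. The first case uses a theorem of Sissokho [S]. Under the last condition on the whole constraint matrix, [CKPW] extends the bound to all polyhedra.
- For a lattice-free simplex, let $\delta$ be the smallest absolute value of an $n\times n$ minor of its $(n+1)\times n$ constraint matrix. Gribanov and Veselov [GV] bounded the width by $\delta-1$, and [HKW] proved $w<\lfloor\delta/2\rfloor$. I know of no later improvement in terms of $\delta$ alone.

### New results

**Theorem 1.** Every lattice-free pyramid (2) satisfies
$$w^a(P)\le\frac{\Delta}{g}\operatorname{diam}G-1\le\Delta-2.$$
The bound $\Delta-2$ is attained for every $\Delta\ge3$.

The proof of (3) uses the Hilbert basis only as a generating set of a group. For that purpose, the following replaces the false conjecture.

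**Theorem 2.** If $C(A)$ is full-dimensional, then the Hilbert basis elements lying in $Q(A)$ generate $\mathbb Z^n$ as a group. It suffices to use those that lie on faces of dimension at most $1+\log_2\Delta(A)$.

For simplices we improve the known bound exponentially.

**Theorem 3.** Every full-dimensional lattice-free simplex $P$ satisfies
$$w(P)<2\big(\lfloor\log_2\log_2\delta\rfloor+1\big)\Big\lceil\sqrt{3\ln\delta}\,\ln(2\delta)\Big\rceil .$$
For infinitely many $\delta$ there is such a simplex with $w(P)=\frac12(\log_2\delta-1)$.

No polylogarithmic bound holds for pyramids.

**Theorem 4.** For every $\ell\ge3$ there is a lattice-free pyramid with $\Delta=\ell(\ell-2)$ and $w(P)=\ell-2=\sqrt{\Delta+1}-1$.

Theorem 2 also has two consequences beyond pyramids.

**Corollary 5.** Let $P=\{x:Ax\le b,\ Dx\le d\}$ be full-dimensional and lattice-free, where $A$ has rank $n$, $Av=b$ for some $v$, and $D$ has $k\ge1$ rows. Put $\Delta=\Delta\binom AD$. Then $w^c(P)<k(k+2)\Delta/2$ for some row $c$ of $D$.

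**Corollary 6.** Let $P=\{x:Ax\le b\}$ be any full-dimensional polyhedron, where $A$ has rank $n$, and put $\Delta=\Delta(A)$. Then $tP$ contains an integer point for every positive integer $t\ge(\Delta-1)(\Delta-2)$. This threshold is sharp for every $\Delta\ge3$.

The case $\Delta=2$ of Corollary 6 is the theorem of Veselov and Chirkov [VC] that full-dimensional bimodular polyhedra contain integer points.

We do not settle the weak Hilbert basis conjecture, nor whether the width of all lattice-free polyhedra is bounded by a function of $\Delta$.

## 2. Proof of Theorem 2

For a face $F$ of $C(A)$, let $L_F=\mathbb Z^n\cap\operatorname{span}F$. Call a nonzero face $F$ *critical* if
$$L_F\ne\sum_{E\text{ a proper face of }F}L_E .$$
We show that the strong Hilbert basis conjecture holds on critical faces. The reason is that their normalized generators are exponentially longer than their primitive generators.

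**Lemma 7.** Let $F$ be a critical face of dimension $d\ge2$. Then $\Delta(A)\ge2^{d-1}$. On each extreme ray of $F$, the normalized generator is at least $2^{d-2}$ times the primitive integer vector.

*Proof.* Extend the given ray $F_1$ to a flag of faces
$$\{0\}=F_0\subset F_1\subset\dots\subset F_d=F,\qquad\dim F_j=j.$$
Choose a basis $u_1,\dots,u_n$ of $\mathbb Z^n$ such that $u_1,\dots,u_j$ is a basis of $L_{F_j}$ for each $j\le d$.

Let $1\le j\le d$. The face $F_{j-1}$ is an intersection of facets of $F$, so some facet $E_j$ of $F$ contains $F_{j-1}$ but not $F_j$. Choose a row $f_j$ of $A$ with $E_j=F\cap f_j^\perp$. Then
$$L_{E_j}=L_F\cap f_j^\perp,\qquad f_j^Tu_i=0\quad(i<j),\qquad c_j:=f_j^Tu_j\ne0.$$

We claim that $|c_j|\ge2$ for $j\le d-1$. If $c_j=\pm1$, then every $x\in L_F$ can be written as
$$x=\Big(x-\frac{f_j^Tx}{c_j}u_j\Big)+\frac{f_j^Tx}{c_j}u_j\in L_{E_j}+L_{F_j}.$$
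Both $E_j$ and $F_j$ are proper faces of $F$, which contradicts criticality.

The space $\operatorname{span}F$ is the common kernel of the rows of $A$ that vanish on $F$. Choose linearly independent rows $f_{d+1},\dots,f_n$ among these. The matrix $M=(f_j^Tu_i)_{j,i}$ is block upper triangular. Its first diagonal block is upper triangular with diagonal $c_1,\dots,c_d$. Its second is a nonsingular integer matrix, empty if $d=n$. Hence
$$\Delta(A)\ge|\det M|\ge2^{d-1}.$$
Let $\nu$ be the absolute value of the minor obtained by deleting the first row and column of $M$. Then $\nu\ge|c_2\cdots c_d|\ge2^{d-2}$. Evaluating (1) in the basis $u_1,\dots,u_n$ shows that the cofactor vectors of $f_2,\dots,f_n$ are $\pm\nu u_1$. The normalized generator of $F_1$ is at least this long. ∎

The next lemma is classical [LTZ]. We include a proof.

**Lemma 8.** Let $F$ be a pointed rational cone of dimension $d\ge2$. Let $T$ be the convex hull of $0$ and the primitive vectors on its extreme rays. Then every Hilbert basis element $h$ of $F$ lies in $(d-1)T$.

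*Proof.* By Carathéodory's theorem, $h=\sum_{i=1}^d\lambda_iq_i$ with $\lambda_i\ge0$ and linearly independent integer points $q_i\in T$. Choose such a representation that minimizes the volume of the parallelepiped spanned by the $q_i$.

If some $\lambda_i\ge1$, irreducibility gives $h=q_i\in T$. Otherwise put $\mu_i=1-\lambda_i>0$, and suppose that $\sum\lambda_i>d-1$. Then $\sum\mu_i<1$, so
$$q=\sum\mu_iq_i=\sum q_i-h$$
is an integer point of $T$. Choose $i$ minimizing $\tau=\lambda_i/\mu_i$. Then
$$h=\tau q+\sum_{j\ne i}(\lambda_j-\tau\mu_j)q_j$$
is another admissible representation, and the volume has been multiplied by $\mu_i<1$. This contradicts minimality, so $\sum\lambda_i\le d-1$. ∎

*Proof of Theorem 2.* By induction on dimension, each $L_F$ is the sum of the groups $L_E$ over the critical faces $E\subseteq F$. In particular, $\mathbb Z^n$ is the sum of the $L_F$ over all critical faces $F$.

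The group $L_F$ is generated by $F\cap\mathbb Z^n$, since adding a large multiple of a relative interior integer point moves any element of $L_F$ into $F$. Hence $L_F$ is generated by the Hilbert basis of $F$, which is part of the Hilbert basis of $C(A)$.

Let $F$ be critical of dimension $d$. If $d=1$, its Hilbert basis is its primitive vector, which lies in $Q(A)$. If $d\ge2$, Lemma 7 gives $d\le1+\log_2\Delta(A)$. By Lemmas 7 and 8, the Hilbert basis of $F$ then lies in
$$(d-1)T\subseteq\frac{d-1}{2^{d-2}}\,Q(A)\subseteq Q(A).\qquad∎$$

## 3. Proofs of Theorem 1 and the corollaries

We combine Theorem 2 with the group argument of [HKW].

**Lemma 9.** Let $C(A)$ be full-dimensional and $v\in\Lambda$. Then $v-y\in\mathbb Z^n$ for some
$$y\in\frac{\operatorname{diam}G}{g}\,Q(A).$$

*Proof.* Let $B$ be a basis matrix of $\Lambda$. Then $AB$ is integral, $|\det B|=1/g$, and $B\,C(AB)=C(A)$.

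Let $r$ and $r'$ be defined by (1) from corresponding rows of $A$ and $AB$. For every $c$,
$$c^TBr'=\det(B^Tc,B^Tf_2,\dots,B^Tf_n)=(\det B)\,c^Tr.$$
Thus $Br'=\pm r/g$, and so $B\,Q(AB)=\frac1gQ(A)$.

Theorem 2, applied to $AB$, shows that $\Lambda\cap\frac1gQ(A)$ generates $\Lambda$. Its image therefore generates $G$. So $v$ is congruent modulo $\mathbb Z^n$ to a sum $y$ of at most $\operatorname{diam}G$ points of $\frac1gQ(A)$. Since $Q(A)$ is convex and contains $0$, the claim follows. ∎

*Proof of Theorem 1.* We have $v\in\Lambda$ and $P\subseteq v-C(A)$, so $C(A)$ is full-dimensional. Since $P$ is bounded, $a^Ty<0$ for all nonzero $y\in C(A)$. Hence $w^a(P)=\beta-a^Tv$.

Take $y$ from Lemma 9. The integer point $z=v-y$ satisfies $Az\le b$. Since $P$ is lattice-free, $a^Tz\ge\beta+1$. By (1), we have $|a^Tr|\le\Delta$ for all $r\in R(A)$. Therefore
$$w^a(P)\le-a^Ty-1\le\frac\Delta g\operatorname{diam}G-1\le\Delta-\frac\Delta g-1\le\Delta-2,$$
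where the last two steps use $\operatorname{diam}G\le g-1$ and $g\le\Delta$.

Sharpness was already observed in [HKW]. An example with primitive rows is the tetrahedron
$$x_1\ge0,\qquad\Delta x_2-x_1\ge1,\qquad x_3\ge0,\qquad\Delta x_2+x_3\le\Delta-1 .$$
It is lattice-free because $0<x_2<1$ on it. All its maximal minors are $\pm\Delta$. The four slacks sum to $\Delta-2$, so its width in each facet direction is $\Delta-2$. ∎

*Proof of Corollary 5.* Suppose that the width in the direction of every row of $D$ is at least $k(k+2)\Delta/2$. For each row, choose a point of $P$ with at least this much slack in that row. The average $x\in P$ of these $k$ points satisfies
$$Dx\le d-(1+k/2)\Delta\mathbf 1.$$
Since $v-x\in C(A)$, Carathéodory's theorem in $\mathbb R^k$ gives
$$D(v-x)=\sum_{i=1}^k\lambda_iDr_i,\qquad\lambda_i\ge0,\quad r_i\in R(A).$$
Let $n_i\ge0$ be an integer nearest to $\lambda_i$, and take $y\in Q(A)$ from Lemma 9. The point $z=v-y-\sum n_ir_i$ is integral and satisfies $Az\le b$. Moreover,
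$$Dz-Dx=-Dy+\sum_i(\lambda_i-n_i)Dr_i .$$
By (1), each coordinate of the right side is at most $(1+k/2)\Delta$. Hence $z\in P$, a contradiction. ∎

*Proof of Corollary 6.* Let
$$\hat A=\begin{pmatrix}-A&b\\0&1\end{pmatrix}.$$
The cone $C(\hat A)$ is full-dimensional, and its slice at last coordinate $t>0$ is $tP$. The last coordinate of a cofactor vector of $\hat A$ is either zero or, up to sign, an $n\times n$ minor of $A$. So the last coordinate is at most $\Delta$ on $Q(\hat A)$.

By Theorem 2, the cone contains integer points whose last coordinates $1\le t_1<\dots<t_s\le\Delta$ have gcd 1. Schur's bound [Br] states that every integer $t\ge(t_1-1)(t_s-1)$ is a nonnegative integer combination of such numbers. This product is $0$ if $t_1=1$. Otherwise $s\ge2$, and it is at most $(\Delta-2)(\Delta-1)$. Taking the same combination of the integer points proves the claim.

For sharpness, let $P=\{x\in\mathbb R:\Delta x\ge1,\ (\Delta-1)x\le1\}$ and $t=(\Delta-1)(\Delta-2)-1$. Then $tP$ lies strictly between $\Delta-3$ and $\Delta-2$. ∎

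## 4. Proof of Theorem 3

The key step is a flatness statement for finite abelian groups. For a subset $S$ of such a group, $tS$ denotes the $t$-fold sumset.

**Lemma 10.** Let $G$ be an abelian group of order $N\ge2$, and let $0\in S\subseteq G$. Suppose that every nontrivial character $\chi$ satisfies $\operatorname{Re}\chi(s)\le0$ for some $s\in S$. Then $2jkS=G$, where
$$j=\lfloor\log_2\log_2N\rfloor+1,\qquad k=\big\lceil\sqrt{3\ln N}\,\ln(2N)\big\rceil .$$

Step 1 below is modelled on Banaszczyk's Gaussian method [Ba]. Step 2 is the Chebyshev bound for graph diameters [CFM]. Step 3 is a known use of Ruzsa's triangle inequality; see [LWX] for a related application to covering radii.

*Proof.* Put $\gamma=1/(3\ln N)<1$.

**Step 1.** *There is a probability measure $\mu$ on $S$ such that*
$$\lambda(\chi):=\sum_s\mu(s)\operatorname{Re}\chi(s)\le1-\gamma\quad\text{for all }\chi\ne1.\tag{4}$$

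Let $\pi$ be any probability measure on the nontrivial characters, and put
$$\phi(x)=\sum_\chi\pi(\chi)\big(1-\operatorname{Re}\chi(x)\big),\qquad\varepsilon=\max_{s\in S}\phi(s)>0.$$
By the minimax theorem, it suffices to show that $\varepsilon\ge\gamma$.

The inequality $(1-\cos\alpha)(1-\cos\alpha')\ge0$ gives
$$\phi(x+s)+\phi(x-s)\le2\phi(x)+2\phi(s).\tag{5}$$
For $\tau\ge0$ define
$$f=e^{-\tau\phi},\qquad Z(\tau)=\sum_xf(x),\qquad\hat f(\chi)=\sum_xf(x)\chi(x),\qquad\eta=e^{-\tau\varepsilon}.$$
The numbers $\hat f(\chi)$ are real because $f$ is even.

Fix $\chi\neq1$, and choose $s\in S$ with $\operatorname{Re}\chi(s)\le0$. By (5) and the AM–GM inequality, the function
$$x\mapsto\tfrac12\big(f(x+s)+f(x-s)\big)-\eta f(x)$$
is nonnegative. Its sum is $(1-\eta)Z$, and its Fourier coefficient at $\chi$ is $(\operatorname{Re}\chi(s)-\eta)\hat f(\chi)$. Hence $\eta|\hat f(\chi)|\le(1-\eta)Z$, that is,
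$$|\hat f(\chi)|/Z\le e^{\tau\varepsilon}-1.$$
It follows that
$$-\frac{d}{d\tau}\ln Z=\frac1Z\sum_x\phi(x)f(x)=1-\sum_\chi\pi(\chi)\frac{\hat f(\chi)}Z\ge2-e^{\tau\varepsilon}.$$
Integrate over $0\le\tau\le(\ln2)/\varepsilon$. Since $Z(0)=N$ and $Z(\tau)\ge f(0)=1$, we obtain
$$\ln N\ge\frac{2\ln2-1}{\varepsilon}\ge\frac1{3\varepsilon}.$$
This proves (4).

**Step 2.** *The set $X=kS$ satisfies $X-X=G$.*

Let $T_k$ be the Chebyshev polynomial of degree $k$. Expand using $\operatorname{Re}\chi(s)=\frac12(\chi(s)+\chi(-s))$. Since $0\in S$, we get
$$T_k(\lambda(\chi)+\gamma)=\sum_{x\in G}c_x\chi(x)\quad\text{for all }\chi,$$
where the $c_x$ do not depend on $\chi$ and vanish outside $X-X$.

For $\chi\ne1$, (4) gives $\lambda(\chi)+\gamma\in[-1,1]$, so the left side has absolute value at most 1. For $\chi=1$, the inequality $1+\gamma\ge\cosh\sqrt\gamma$ gives
$$T_k(1+\gamma)\ge\cosh(k\sqrt\gamma)\ge\tfrac12e^{k\sqrt\gamma}\ge N.$$
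Fourier inversion now yields $N|c_x|\ge N-(N-1)>0$ for every $x\in G$. Hence $X-X=G$.

**Step 3.** *We have $2jX=G$.*

For each $z\in G$, fix a representation $z=x_z-x'_z$ with $x_z,x'_z\in X$. For any $Y\subseteq G$, the map $(z,y)\mapsto(x_z+y,\,x'_z+y)$ is injective on $G\times Y$. Thus $N|Y|\le|X+Y|^2$.

Starting from $Y=\{0\}$, induction gives $|iX|/N\ge N^{-2^{-i}}$. Since $2^j>\log_2N$, we get $|jX|>N/2$. So $jX$ meets $z-jX$ for every $z\in G$. ∎

*Proof of Theorem 3.* Write $P$ in the form (2), with $A$ square and $|\det A|=\delta$. We have $\delta\ge2$, since otherwise $v$ is integral. The columns $h_1,\dots,h_n$ of $A^{-1}$ form a basis of $\Lambda$, and $|G|=\delta$. For suitable $\rho_i>0$,
$$P=v-K,\qquad K=\operatorname{conv}(0,\rho_1h_1,\dots,\rho_nh_n).$$
Put $w=w(P)>0$, and let $S$ be the image of $\Lambda\cap\frac1wK$ in $G$. We check the hypothesis of Lemma 10.

Let $\chi\ne1$ be a character of $G$. Write $\chi(h_i)=e^{2\pi\mathrm i\theta_i}$ with $|\theta_i|\le\frac12$, and define $c\in\mathbb R^n$ by $c^Th_i=\theta_i$. Then $\chi(x)=e^{2\pi\mathrm ic^Tx}$ on $\Lambda$. Since $\chi$ is trivial on $\mathbb Z^n$ but not on $\Lambda$, we have $c\in\mathbb Z^n\setminus\{0\}$. Therefore
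$$w\le w^c(K)\le2\max_i\rho_i|\theta_i|.$$

Let $i$ attain the maximum, and put $\theta=|\theta_i|$ and $q=\lceil1/(4\theta)\rceil$. Then $\frac14\le q\theta\le\frac34$, so $\operatorname{Re}\chi(qh_i)\le0$. Since $\lceil x\rceil\le2x$ for $x\ge\frac12$, we also have $q\le1/(2\theta)\le\rho_i/w$. Hence $qh_i\in\frac1wK$, as required.

Lemma 10 gives $tS=G$, where $t$ is the upper bound in Theorem 3. So $v-y\in\mathbb Z^n$ for some $y\in\frac twK$. If $t\le w$, this integer point lies in $P$. Hence $w<t$.

For the lower bound, let $n\ge3$ and
$$P=\Big\{x:\ 2x_i\ge1\ \ (1\le i\le n),\ \ \sum_ix_i\le n-1\Big\}.$$
This simplex is lattice-free and has $\delta=2^{n-1}$. It is a translate of $(\frac n2-1)\operatorname{conv}(0,e_1,\dots,e_n)$, so
$$w(P)=\tfrac n2-1=\tfrac12(\log_2\delta-1).\qquad∎$$

## 5. Proof of Theorem 4

Identify the affine space $\{(x,y)\in\mathbb R^\ell\times\mathbb R^\ell:\sum_ix_i=1\}$ with $\mathbb R^{2\ell-1}$ by eliminating $x_\ell$. This identification preserves integer points. Define $P$ in this space by
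$$x_i\le y_j\quad(1\le i,j\le\ell),\qquad\sum_jy_j\le\ell-1.$$
An integer point of $P$ would have some $x_i\ge1$, and hence all $y_j\ge1$. So $P$ is lattice-free.

**Shape.** All inequalities $x_i\le y_j$ are tight at $v=\frac1\ell\mathbf 1$. Put
$$p_i=\tfrac1\ell\mathbf 1-(e_i,0),\qquad q_j=(0,e_j).$$
These vectors are feasible directions at $v$, and they span a space of dimension $2\ell-1$. Any feasible direction $(x,y)$ satisfies $\sum x_i=0$ and $x_i\le y_j$. With $t=\max_ix_i$, it equals the nonnegative combination
$$\sum_i(t-x_i)p_i+\sum_j(y_j-t)q_j.$$
The functional $\sum y_j$ takes the value 1 on $v$, on each $p_i$ and on each $q_j$. So $P$ is a pyramid, equal to the convex hull of $v$ and the points $v+(\ell-2)p_i$ and $v+(\ell-2)q_j$.

**Width.** A nonzero integer functional has the form $c^Tx+c'^Ty$ with $c_\ell=0$. If some $c'_j\ne0$, it takes a nonzero integer value on $q_j$. Otherwise some $c_i\neq0$, and it takes a nonzero integer value on $p_i-p_\ell$. Hence $w(P)\ge\ell-2$, with equality in the direction $\sum y_j$.

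**Minors.** Up to sign, a maximal minor equals the $2\ell\times2\ell$ determinant formed by the chosen rows, written in the variables $(x,y)$, together with the row $\sum x_i$. Regard the rows $x_i-y_j$ as edges of $K_{\ell,\ell}$. The determinant vanishes if the chosen edges contain a cycle. Otherwise it equals, up to sign, the determinant of the remaining rows evaluated on the indicator vectors of the components of the spanning forest.

If the row $\sum y_j$ is not chosen, there is one component, and the absolute value is $\ell$.

If it is chosen, there are two components. Suppose one has $\alpha$ vertices on the $x$-side and $\alpha'$ on the $y$-side. The absolute value is
$$|\alpha(\ell-\alpha')-\alpha'(\ell-\alpha)|=\ell\,|\alpha-\alpha'|.$$
If $|\alpha-\alpha'|\ge\ell-1$, then one component has at least two vertices, all on the same side, which is impossible. Two stars realize $(\alpha,\alpha')=(\ell-1,1)$. Hence $\Delta=\ell(\ell-2)$. ∎
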